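\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Div}{div}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mG}{\mathcal{G}}
\numberwithin{equation}{section}

\begin{document}

\title[Classifying Heegaard splittings by surgery]{Classifying Heegaard splittings by surgery along least area discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colding, Gabai and Ketover showed how to list, without repetition, the irreducible Heegaard splittings of a closed non Haken hyperbolic 3-manifold. We give a simpler proof, in which an explicit vector field and surgery along least area discs take the place of multi-parameter min-max theory.
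\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

We give a new proof of the following theorem of Colding, Gabai and Ketover \cite{CGK}.

\begin{theorem}\label{main}
From a closed non Haken hyperbolic 3-manifold $N$ one can construct a finite list of Heegaard surfaces consisting of exactly one representative of each isotopy class of irreducible Heegaard splittings of $N$.
\end{theorem}

In such a manifold irreducible splittings are strongly irreducible \cite{CaGo}, and their genus has a computable bound \cite{CG}. We take these two facts as given, as does \cite{CGK}. What has to be proved is then the following, in which $N$ may be Haken.

\begin{theorem}\label{genus g}
Let $N$ be a closed orientable hyperbolic 3-manifold and $g\ge2$. There are algorithms which

i) decide whether a genus-$g$ Heegaard surface is strongly irreducible,

ii) decide whether two strongly irreducible ones are isotopic,

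iii) list the strongly irreducible ones, each isotopy class exactly once.
\end{theorem}

\begin{remarks}
The proof in \cite{CGK}, surveyed in \cite{CGK2}, rests on an area bound for 2-parameter sweepouts. That bound comes from a multi-parameter min-max theorem, and so from the Simon--Smith regularity theory and the genus bounds of \cite{K}. We prove a cruder bound directly, without producing a closed minimal surface. The only fact about minimal surfaces used for Theorem \ref{genus g} is the Meeks--Yau theorem on least area discs in a round ball. We also dispense with paths of Heegaard foliations, with the case analysis of generic isotopies, and with Li's algorithm \cite{Li}. The genus bound of \cite{CG}, whose proof does use min-max surfaces, serves only to tell us at which $g$ to stop.
\end{remarks}

\noindent\emph{Idea of Proof.} Suppose that the area of a surface is large compared with its genus. An average of gradients of Busemann functions then gives a \emph{homotopy}, supported in a small ball, that removes a definite fraction of the area. Surgery along least area discs in a surrounding ball gains as much and keeps the surface embedded. If we do one surgery at a time, and do not count the spheres that split off, the area never rises much on the way. Hence the surgeries can be faded in and out over a parameter space. Repeating this bounds the areas in a whole family.

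The surfaces of bounded area without small compressions are recorded by a finite graph $\mG$. Comparing the sizes of the smallest compressions on the two sides gives a circle valued function on the parameter space. Its winding number shows that $\mG$ detects both isotopy and weak reducibility.

The plan of bounding area, avoiding small compressions and searching a graph of crudely normal surfaces is that of \cite{CGK}, which builds on work of Johnson \cite{Jo}. The functions $s_0,s_1$ below and Lemma \ref{basic} iii) also come from \cite{CGK}. Disc replacement goes back to \cite{AS} and \cite{MSY}, and surgery of a family along parallel copies of a surface to Hatcher \cite{Ha}. Our choice among concentric balls resembles Pitts' choice among annuli \cite{P}. The divergence estimate is the one behind the linear isoperimetric inequality \cite{Y}. Building families from compressing discs follows Bachman \cite{Ba}; see also \cite{Ig}.

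Families of surfaces are set up in \S1 and the Area Lemma is proved in \S2. The algorithms are given in \S3.

\begin{remark}
As in \cite{CGK}, the manifold is presented by a geodesic triangulation (see \cite{Ma}), and isotopies preserve the order of the handlebodies. To ignore that order, apply ii) to the reversed surfaces as well. The algorithms handle polyhedral surfaces and discs. When these enter a smooth argument we round their corners, so slightly that no strict inequality or transversality is affected.
\end{remark}

\section{Heegaard splittings and families of nodal surfaces}

Throughout, $N$ is a closed orientable hyperbolic 3-manifold and all Heegaard surfaces have genus $g\ge2$. Compute a positive number $r_0<1/4$ less than the injectivity radius. A ball of radius at most $r_0$ is embedded and its boundary has area less than $1$.

\begin{definition}
A Heegaard surface $S$ is transversely oriented, from the handlebody $H_0$ to the handlebody $H_1$. An essential simple closed curve in $S$ \emph{compresses to side $i$} if it bounds a disc in $H_i$. If one curve compresses to both sides, $S$ is \emph{reducible}. If two disjoint curves compress to opposite sides, $S$ is \emph{weakly reducible}, and otherwise it is \emph{strongly irreducible}. Let $s_i(S)$ be the infimum of the diameters in $N$ of the curves that compress to side $i$, and let $s=\min(s_0,s_1)$.

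A \emph{surgery} is done along an embedded disc that meets a surface just in its boundary. The boundary may be inessential, and no component is discarded. If $\mC$ is a finite set of disjoint inessential circles in $S$, the \emph{core} $S_\mC$ is the closure of the genus-$g$ component of their complement. The rest of $S$ consists of disjoint discs. Thus the core carries $\pi_1(N)$ and does not lie in a ball.
\end{definition}

\begin{lemma}\label{basic}
Let $S$ be a Heegaard surface.

i) If a sequence of surgeries on $S$ leaves a component $S'$ of genus $g$, then $S'$ is isotopic to $S$ and the other components are spheres. If the surgeries are along disjoint circles of $S$ of diameter at most $\eta$, then $|s_i(S')-s_i(S)|\le2\eta$.

ii) If a sphere transverse to $S$ contains an essential circle of $S$, then it contains one that compresses.

iii) If $s_0(S)$ and $s_1(S)$ are both less than $r_0$, then $S$ is weakly reducible.
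\end{lemma}

\begin{proof}
i) Surgery along an essential circle leaves only components of smaller genus. Surgery along an inessential circle splits off a sphere and replaces a disc $D\subset S$ by a disc $e$. As $N$ is irreducible, $D\cup e$ bounds a ball. This ball cannot contain $S\setminus D$, so we may isotope $D$ to $e$ across it. In the second statement $S$ and $S'$ are therefore isotopic relative to their common core. An essential simple closed curve on either surface can be pushed into this core, with the new arcs running beside those boundary circles which the curve met. The estimate follows.

ii) Take a circle which is innermost in the sphere among the essential ones. Remove the inessential circles from the disc it bounds by cut and paste.

iii) Let $\alpha_i$ compress to side $i$ and have diameter less than $r_0$. If $\alpha_0$ meets $\alpha_1$, both lie inside an embedded ball $B$ with $\partial B$ transverse to $S$. Some circle of $S\cap\partial B$ is essential, for otherwise the core would lie in $B$. By ii) some such circle compresses, and it misses both $\alpha_0$ and $\alpha_1$.
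\end{proof}

\begin{definition}
A \emph{nodal surface} $X$ is the zero set of a smooth function on $N$ whose critical points on $X$, the \emph{nodes}, are nondegenerate of index 1 or 2. The sign of the function orients $X$ transversely. The \emph{resolution} $X^*$ is obtained by replacing the cone at each node by a thin hyperboloid of one sheet, whose waist we call a \emph{neck}. We view $X$ as the image of $X^*$ under a map that collapses the necks. Topological terms refer to $X^*$, while areas and diameters are measured in $X$. Anything transverse to $X$ is required to miss the nodes.

We consider only those $X$ for which $X^*$ comes from a Heegaard surface by isotopies and surgeries. If $X$ has a component $Y$ of genus $g$, then $X$ is \emph{full} and $Y$ is its \emph{main component}. By Lemma \ref{basic}, $Y^*$ is a Heegaard surface. Otherwise $X$ is \emph{compressed}.

Two nodal surfaces are close if they have $C^\infty$-close defining functions. A \emph{family} is a continuous map $v\mapsto X_v$ defined on an interval or a square $P$. We write $K$ for the set of $v$ with $X_v$ full, and $Y_v$ for the main component of $X_v$.
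\end{definition}

Let $v$ be close to $u$. Away from the nodes, $X_v$ is a small perturbation of $X_u$. Near each node it is, by the Morse lemma, a cone or a hyperboloid of one or two sheets. Hence
\begin{equation}\label{local}
\text{$X_v^*$ comes from $X_u^*$ by a small isotopy and surgery along some necks.}
\end{equation}

\begin{lemma}\label{continuity}
The set $K$ is closed, and the functions $s_i(Y_v)$ are continuous on $K$. The function $s(Y_v)$, extended by zero, is continuous on $P$.
\end{lemma}

\begin{proof}
The first sentence follows from \eqref{local} and Lemma \ref{basic} i). If $u\in K$ is a limit of points outside $K$, then by \eqref{local} some neck of $Y_u$ is essential, so $s(Y_u)=0$.
\end{proof}

\begin{definition}\label{squeeze}
Let $E$ be a finite union of disjoint embedded discs, transverse to $X$, with $\partial E\cap X=\emptyset$. Each circle $c$ of $X\cap E$ bounds a disc $e_c\subset E$. Take a thin neighborhood $E\times[-1,1]$ that meets $X$ in $(X\cap E)\times[-1,1]$. List the circles so that inner ones come first, and assign to them decreasing heights $h_c\in(0,1)$. For each $c$ in turn, shrink the cylinder $c\times[-h_c,h_c]$ inwards through $e_c\times[-h_c,h_c]$, trailing two annuli in $e_c\times\{\pm h_c\}$. Then pinch it to a node and separate the sheets, to leave the two \emph{caps} $e_c\times\{\pm h_c\}$. With corners rounded, this is a path of nodal surfaces over $[0,1]$, called \emph{squeezing along $E$}.

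At each moment the surface consists of part of $X$, the caps of the finished circles, and at most one \emph{active piece}. If the neighborhood is thin enough, each cap has area as close as we like to $\area(e_c)$, and the active piece for $c$ has area at most $3\area(e_c)$. If the hypotheses on $E$ hold for every $X_v$ with $v$ in a square, then by isotopy extension we can squeeze continuously in $v$ over that square, with the same estimates.
\end{definition}

\begin{definition}
A \emph{descent} from a Heegaard surface $S$ is a squeezing along a compressing disc, extended slightly past its boundary. Choose discs $D_i\subset H_i$ with $\partial D_i$ nonseparating in $S$. A descent along $D_0$, run backwards and followed by a descent along $D_1$, is a \emph{standard path} through $S$. Its ends are compressed. Two paths are \emph{homotopic} if they are opposite edges of a family over a square whose other two edges consist of compressed surfaces.
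\end{definition}

\begin{lemma}\label{paths}
i) Standard paths through isotopic Heegaard surfaces are homotopic.

ii) A standard path through a weakly reducible surface is homotopic to a path of compressed surfaces.
\end{lemma}

\begin{proof}
Call two descents from $S$ equivalent if one can be deformed to the other through paths that start at $S$ and end at compressed surfaces. Descents along disjoint discs are equivalent. Indeed, thin them until their supports are disjoint and run them independently. This gives a square whose two far edges are compressed.

Any two compressing discs $D,D'$ of a handlebody are joined by a chain in which consecutive discs are disjoint. For if they meet transversely, cutting $D$ along an innermost or outermost subdisc of $D'$ yields a compressing disc that misses $D$ and meets $D'$ less. So all descents to one side are equivalent. This gives i), since an ambient isotopy carries standard paths to standard paths.

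If $S$ is weakly reducible, then all its descents are equivalent. A standard path is then homotopic to a single descent run backwards and forwards, and this contracts to its compressed end.
\end{proof}

\section{Area Lemma}

A \emph{deformation} of a family $X_v$ is a continuous map $(v,t)\mapsto X_{v,t}$, $t\in[0,1]$, such that $X_{v,0}=X_v$ and each $X_{v,t}^*$ comes from $X_v^*$ by isotopies and surgeries. In particular, compressed surfaces stay compressed. The goal of this section is Lemma \ref{area}, which deforms any family to one whose main components have bounded area. We start with a quantity that predicts the area left after surgery.

\begin{definition}
For a null-homotopic curve $c$, let $a(c)$ be the infimal area of a Lipschitz map of a disc into $N$ with boundary $c$. Let $Y$ be a main component and $\mC$ a finite set of disjoint circles in it, possibly including necks. If some circle of $\mC$ is essential, put $|Y|_\mC=0$. Otherwise put
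\[
|Y|_\mC=\area(Y_\mC)+\sum_{c\subset\partial Y_\mC}a(c).
\]
Thus $|Y|_\emptyset=\area(Y)$. If $\mC$ is cut out by a transverse sphere $\Sigma$, we write $|Y|_\Sigma$.
\end{definition}

\begin{lemma}\label{monotone}
i) If $\mC\subset\mC'$, then $|Y|_{\mC'}\le|Y|_\mC$.

ii) Let $u\in K$, and let $\Sigma$ be empty or a sphere transverse to $X_u$. Then the function $|Y_v|_\Sigma$ on $K$ is upper semicontinuous at $u$.
\end{lemma}

\begin{proof}
i) We may assume that all the circles are inessential. Attach arbitrary singular discs to the boundary circles of $Y_\mC$. The result is also the smaller core $Y_{\mC'}$ with singular discs attached, so its area is at least $|Y|_{\mC'}$.

ii) Let $\mC$ be the set of circles of $Y_u\cap\Sigma$. By \eqref{local}, $|Y_v|_\Sigma$ is close to $|Y_u|_{\mC\cup\mD}$, where $\mD$ is the set of necks of $Y_u$ that are surgered at $v$. Apply i).
\end{proof}

Set $\rho=10^{-10}r_0$. The next lemma is where negative curvature is exploited.

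\begin{lemma}\label{gain}
There is a computable $\gamma\in(0,1/2)$ with the following property. If a main component $Y$ has area $W>10^9g$, then there is a point $x\in N$ such that
\[
|Y|_{\partial B}\le(1-\gamma)W
\]
for every ball $B$ about $x$ with radius in $(\rho,r_0)$ and boundary transverse to $Y$.
\end{lemma}

\begin{proof}
Construct once and for all a Lipschitz partition of unity $\chi_1,\dots,\chi_n$ on $N$, with $\chi_k$ supported in a ball $B(x_k,\rho)$, and a bound $b$ for all $|d\chi_k|$. The point $x$ will be one of the $x_k$. We may assume that $Y$ has no nodes, since some $x_k$ will then work for a sequence of resolutions converging to a given nodal $Y$.

\emph{Step 1: A partition of unity on $Y$.} Let $\sigma$ be the hyperbolic metric on $Y$ conformal to the induced metric. Take a maximal $1/8$-separated set $\{y_i\}$ in $(Y,\sigma)$ and put
\[
\eta_i=\max\{0,\,1/4-d_\sigma(y_i,\cdot)\},\qquad \phi_i=\eta_i\Big/\sum_j\eta_j .
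\]
Then $\sum\eta_j\ge1/8$. By Bishop--Gromov comparison, the number of $y_i$ within $1/4$ of any point is at most $(\cosh\frac9{16}-1)/(\cosh\frac1{16}-1)<100$. Hence $\sum|d\phi_i|_\sigma\le1600$. Let $\psi=\sum|d\phi_i|$, measured in the induced metric. The integral of $\psi^2$ is conformally invariant, so
\begin{equation}\label{psi}
\int_Y\psi^2\le1600^2\cdot4\pi(g-1)\le W/4,\qquad\text{and hence}\qquad\int_Y\psi\le W/2 .
\end{equation}

\emph{Step 2: A vector field.} Let $U_i$ be the open $\sigma$-ball of radius $1/4$ about $y_i$. Its fundamental group is generated by loops at $y_i$ of length less than $1$. By the Margulis lemma for surfaces \cite[Theorem 8.3.1]{Be}, these generate a cyclic subgroup of $\pi_1(Y)$. So the image of $\pi_1(U_i)$ in $\pi_1(N)$ is cyclic, and fixes a point of $\partial\mathbb H^3$. The unit vector field on $\mathbb H^3$ that points away from this point descends to a section $V_i$ of $TN|U_i$. It satisfies $\nabla_wV_i=w-\langle w,V_i\rangle V_i$.

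Write $\Div$ for the trace of the covariant derivative over $TY$, and $|\nabla\cdot|$ for its operator norm on $TY$. Then $\Div V_i\ge1$ and $|\nabla V_i|\le1$. So the Lipschitz field $V=\sum\phi_iV_i$ satisfies
\[
|V|\le1,\qquad\Div V\ge1-\psi,\qquad|\nabla V|\le1+\psi .
\]
By \eqref{psi}, $\int_Y\Div V\ge W/2$. Therefore one of the fields $Z=\chi_kV$ has
\[
\int_Y\Div Z\ge\frac W{2n},\qquad\int_Y(1+|\nabla Z|)^2\le\int_Y(b+2+\psi)^2\le(b+3)^2W .
\]
We take $x=x_k$.

\emph{Step 3: A homotopy.} For $0\le t\le1$ define $F_t:Y\to N$ by $F_t(y)=\exp_y(-tZ(y))$. Let $w\in TY$ be a unit vector. By the formula for Jacobi fields in $\mathbb H^3$, the vector $dF_t(w)$ differs from the parallel translate of $w-t\nabla_wZ$ by at most $t^2(1+|\nabla Z|)$. Hence
\[
|dF_t(w)|^2\le1-2t\langle w,\nabla_wZ\rangle+4t^2(1+|\nabla Z|)^2 .
\]
The Jacobian of $F_t$ is at most the mean of $|dF_t(w)|^2$ over an orthonormal basis. Integrating,
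\[
\area(F_t)\le W\Big(1-\frac t{2n}+4t^2(b+3)^2\Big).
\]
For $t=1/(16n(b+3)^2)$ the right side is $(1-\gamma)W$, with $\gamma=(8n(b+3))^{-2}$.

Now let $B$ be as in the statement. We may assume that all circles of $Y\cap\partial B$ are inessential. The core cannot lie in $B$, so it lies outside, where $F_t$ is the inclusion. On the complementary discs, $F_t$ provides singular discs spanning the boundary of the core. Thus $|Y|_{\partial B}\le\area(F_t)$.
\end{proof}

To realize this gain by embedded surfaces we use the following theorem.

\begin{theorem}[Meeks--Yau \cite{MY1}, \cite{MY2}]\label{MY}
Finitely many disjoint smooth simple closed curves on the boundary of a round ball in $\mathbb H^3$ bound disjoint, smooth, properly embedded discs in the ball, each having least area among all singular discs in the ball with the same boundary.
\end{theorem}

For an embedded round ball in $N$, such a disc with boundary $c$ has area $a(c)$. Indeed, any competitor in $N$ lifts to $\mathbb H^3$, where nearest point projection to the ball does not increase area. By cut and paste, each subdisc $e$ then has area $a(\partial e)$.

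From now on, if $P$ is an interval, read ``interval'' for ``square''.

\begin{lemma}\label{replace}
Let $X_v$ be a family, $u\in P$ and $1<\lambda<2$. Let $B$ be a ball of radius less than $r_0$ with $\partial B$ transverse to $X_u$, and let $U$ be its $\rho$-neighborhood. Then $u$ has a neighborhood $O$ with the following property.

Let $R$ be a compact subset of an open set $O'\subset O$. Let $X'_v$ be any family which, for $v\in O'$, agrees with $X_v$ within distance $\rho$ of $\partial B$. Then a deformation supported in $O'\times U$ takes $X'_v$ to a family $X''_v$ such that, whenever $X''_v$ is full,

a) $|Y''_v|_\Sigma\le\lambda|Y'_v|_\Sigma+20$ if $\Sigma$ is empty or is a transverse sphere missing $U$,

b) $\area(Y''_v)\le\lambda|Y'_v|_{\partial B}+20$ if $v\in R$.
\end{lemma}

\begin{proof}
Enclose the circles $c_i$ of $X_u\cap\partial B$ in thin disjoint annuli in $\partial B$. Span one boundary circle of each annulus by a disc from Theorem \ref{MY}, and round the corners away from $X_u$. This gives a union $E$ of disjoint discs of area less than $1$. The $i$-th disc consists of a least area disc $M_i$ and a collar close to $\partial B$. The collar meets $X_u$ only in $c_i$, and does so transversely. If the annuli are thin, $c_i$ bounds a subdisc of area less than $\lambda a(c_i)$.

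Flowing $E$ along a transverse vector field for a short time $z$ gives disjoint parallel copies $E^z$. Choose $O$ and the range of $z$ so small that, for $v\in O$, the surface $X_v$ meets the $i$-th collar of $E^z$ in a single circle close to $c_i$. For $v\in O'$ the same is true of $X'_v$. Any other circle of $X'_v\cap E^z$ lies in the image of some $M_i$ under a diffeomorphism of $N$ whose bi-Lipschitz constant is close to $1$. So, by a choice of $O$ and of the range of $z$ that does not depend on $X'$, we can arrange the following for all $v\in O'$ and all $E^z$ transverse to $X'_v$.
\begin{enumerate}
\item Every circle $c$ of $X'_v\cap E^z$ has $\area(e_c)<\min\{1,\lambda a(c)\}$.
\item An isotopy of $X'_v$ carries the circles of $X'_v\cap\partial B$ to circles of $X'_v\cap E^z$, along tracks of total area less than $1$.
\end{enumerate}

By Sard's theorem each $X'_v$, $v\in R$, is transverse to some $E^z$, and this condition is open in $(v,z)$. Cut $P$ into a fine grid, and slightly enlarge the squares that meet $R$. We obtain closed squares $R_k\subset O'$, at most four through any point, and distinct numbers $z_k$ such that $E^{z_k}$ is transverse to $X'_v$ for all $v\in R_k$. Let $\theta_k:P\to[0,1]$ be continuous, supported in $R_k$, and equal to $1$ on the original square. Obtain $X''_v$ by squeezing $X'_v$ along each $E^{z_k}$ up to time $\theta_k(v)$. Use disjoint neighborhoods of the $E^{z_k}$ in $U$, so thin that the caps for each circle $c$ have area less than $\lambda a(c)$ and the active pieces have area less than $3$. Replacing $\theta_k$ by $t\theta_k$ gives the deformation.

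Suppose that $X''_v$ is full. Let $\mD$ be the set of circles of $Y'_v$ along which surgery has taken place. These are all inessential. Let $\mC$ be the set of circles of $Y'_v\cap\Sigma$. If one of them is essential, it survives as an essential circle of $Y''_v$, and a) is trivial. Otherwise the core of $Y''_v$ with respect to $\Sigma$ is covered by the core $(Y'_v)_{\mC\cup\mD}$, one cap for each of its boundary circles in $\mD$, and at most four active pieces. The two cores have the same boundary circles in $\mC$. Hence
\[
|Y''_v|_\Sigma\le\lambda|Y'_v|_{\mC\cup\mD}+12 ,
\]
and a) follows from Lemma \ref{monotone} i). If $v\in R$, then $\mD$ contains all the circles of some $Y'_v\cap E^{z_k}$. By (2) and Lemma \ref{monotone} i), $|Y'_v|_\mD\le|Y'_v|_{\partial B}+2$. Taking $\Sigma=\emptyset$ above gives b).
\end{proof}

\begin{lemma}\label{area}
\textbf{(Area Lemma)} Let $A\ge A(g):=\max\{10^9g,\,1000/\gamma\}$. Let $X_v$ be a family and $Q\subset P$ a closed set with $\area(Y_v)\le A$ for $v\in Q\cap K$. Then $X_v$ can be deformed, without change over $Q$, to a family in which every main component has area at most $2A$.
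\end{lemma}

\begin{proof}
By Lemma \ref{monotone} ii), $\area(Y_v)$ has a maximum $W$ on $K$, unless $K$ is empty. Suppose that $W>2A$. It suffices to lower the maximum to $(1-\gamma/2)W$, since this step can be repeated. Choose $\lambda>1$ with $\lambda^4(1-\gamma)\le1-3\gamma/4$. Then $\lambda^4<2$.

The set $K^+=\{v\in K:\area(Y_v)\ge W/2\}$ is compact and misses $Q$. For $u\in K^+$, take the point given by Lemma \ref{gain} for $Y_u$. About it choose balls $B_{jk}(u)$, for $1\le j\le4$ and $1\le k\le9$, with boundary transverse to $X_u$ and radius between $100^jk\rho$ and $(100^jk+1)\rho$. Let $O(u)$ be a neighborhood of $u$ that misses $Q$ and serves in Lemma \ref{replace} for each of these balls $B$. By Lemmas \ref{gain} and \ref{monotone} ii) we may also assume that each $\partial B$ stays transverse over $O(u)$ and that
\begin{equation}\label{start}
|Y_v|_{\partial B}\le(1-\gamma)W+1\qquad\text{for }v\in O(u)\cap K .
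\end{equation}

Cut $P$ into a grid so fine that each square $R$ meeting $K^+$ has a slightly larger open neighborhood $O_R$ inside some $O(u_R)$. Give these squares colors $j=1,\dots,4$, so that the sets $O_R$ of any one color are disjoint. Each $O_R$ meets at most eight others. Go through the squares in order of color. For $R$ of color $j$, choose $B_R$ among the nine balls $B_{jk}(u_R)$ so that $\partial B_R$ is more than $2\rho$ away from each earlier ball $B_{R'}$ with $O_{R'}\cap O_R\ne\emptyset$. This is possible because such a ball has diameter less than $20\cdot100^{j-1}\rho$, while the nine spheres are at least $(100^j-1)\rho$ apart. So each earlier ball rules out at most one of them.

In the same order, apply Lemma \ref{replace} with $B=B_R$ and $O'=O_R$. Its hypothesis holds, since over $O_R$ the earlier steps have changed nothing within $\rho$ of $\partial B_R$.

Consider a parameter $v$ whose final surface is full. It is affected by at most four steps. If $v$ lies in one of the squares $R$, start from \eqref{start} with $B=B_R$. Use a) with $\Sigma=\partial B_R$ for the steps before that of $R$, use b) for the step of $R$, and use a) with $\Sigma=\emptyset$ for the later steps. If $v$ lies in none of the squares, start from $\area(Y_v)<W/2\le(1-\gamma)W$ and use a) with $\Sigma=\emptyset$ throughout. In both cases the final main component has area at most
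\[
\lambda^4\big((1-\gamma)W+81\big)\le(1-3\gamma/4)W+162\le(1-\gamma/2)W .\qedhere
\]
\end{proof}

\section{Detecting isotopies and weak reductions}

Suppose we are given $A\ge A(g)$ and $0<\delta\le r_0/100$. Construct a simplicial geodesic triangulation $\Delta$ of $N$ whose vertex stars have diameter less than $\delta/2$. Let $m$ be the number of its vertices. Choose $\epsilon<\delta/4$ so small that moving each vertex by at most $\epsilon$ again gives a geodesic triangulation $\Delta(p)$. Here $p$ ranges over a product of $m$ balls of radius $\epsilon$, which we regard as a probability space. The vertex stars of $\Delta(p)$ have diameter less than $\delta$. We identify $\Delta(p)$ with $\Delta$ by the simplicial homeomorphism, which is isotopic to the identity.

Let $Y$ be a main component of area at most $2A$. By Crofton's formula \cite{Sa}, the number of points of $Y$ on the segment from $x$ to $y$, integrated over all pairs with $d(x,y)<\delta$, is
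\[
2\pi\area(Y)\int_0^\delta t\sinh^2t\,dt\le2A .
\]
So the expected number of points of $Y$ on the 1-skeleton of $\Delta(p)$ is at most $2Am^2/\nu^2$, where $\nu$ is the volume of an $\epsilon$-ball. Put $L=10(m+1)\cdot2Am^2/\nu^2$.

\begin{definition}
For a vertex $x$, let $\Delta_x$ be the cell structure obtained from $\Delta$ by merging the star of $x$ into one 3-cell. Let $\Gamma$ be $\Delta$ or some $\Delta_x$, and let $X$ be a full surface transverse to $\Gamma$. Form the surface that has the same intersection with the 2-skeleton of $\Gamma$ as $X$ and meets each 3-cell in discs. If it has a component of genus $g$, that component is the \emph{$\Gamma$-shadow} of $X$. It is transversely oriented, and we consider it up to isotopies preserving every cell.
\end{definition}

The surface just formed comes from $X^*$ by surgeries along spheres just inside the 3-cells, followed by the removal of the components within these spheres. So Lemma \ref{basic} shows that a shadow is isotopic to $Y^*$. It also shows that, when $s(Y)\ge\delta$, the shadows exist for every transverse $\Delta(p)$ and $\Delta(p)_x$.

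\begin{definition}
The vertices of the graph $\mG$ are the Heegaard surfaces transverse to $\Delta$ that meet each tetrahedron in discs and the 1-skeleton in at most $L$ points, up to isotopies preserving every simplex. Two are joined by an edge if they have the same $\Delta_x$-shadow for some $x$. Let $U_x$ be the union of the open stars of the vertices within $10\delta$ of $x$. A vertex $T$ of $\mG$ is \emph{marked} if, for each $i=0,1$, some $U_x$ contains a curve of $T$ that compresses to side $i$.
\end{definition}

\begin{lemma}\label{graph}
The graph $\mG$ is finite, and it and its marked vertices can be constructed. Vertices in the same component are isotopic, and marked vertices are weakly reducible.
\end{lemma}

\begin{proof}
A circle in a 2-simplex would lie on a sphere component. So a vertex or a shadow is determined by a pattern of arcs in the 2-simplices, and there are finitely many patterns with at most $L$ endpoints. Haken's algorithm recognizes handlebodies \cite[Chapter 4]{Mat}, and so picks out the Heegaard surfaces.

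By the loop theorem, a component of $T\cap U_x$ contains a curve compressing to side $i$ exactly when the subgroup of $\pi_1(T)$ which it carries fails to inject into the free group $\pi_1(H_i)$. That subgroup is free of computable rank. It injects exactly when its image has the same rank, and Nielsen reduction decides this.

The last sentence of the lemma follows from Lemma \ref{basic}, as $U_x$ has diameter less than $r_0$.
\end{proof}

\begin{lemma}\label{majority}
Let $X$ be full, with $s(Y)\ge\delta$ and $\area(Y)\le2A$. There is a component $\kappa(X)$ of $\mG$ that contains the $\Delta(p)$-shadow of $X$ with probability at least $9/10$. In a family, $\kappa(X_v)$ is locally constant on the set where it is defined. If $s_0(Y)=s_1(Y)=\delta$, then $\kappa(X)$ contains a marked vertex.
\end{lemma}

\begin{proof}
Almost every $\Delta(p)$ is transverse to $X$. Choose $p$ and $q$ independently, and pass from $p$ to $q$ by changing one vertex at a time. Each of the $m+1$ triangulations so obtained is uniformly distributed. A shadow meets the 1-skeleton only in points of $Y$. So by Markov's inequality, with probability at least $9/10$ all $m+1$ shadows are vertices of $\mG$. Consecutive ones are then equal or adjacent. Indeed, moving the vertex $x$ does not change $\Delta_x$, and both have the same $\Delta_x$-shadow as $X$.

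Let $\pi_j$ be the probability that the $\Delta(p)$-shadow lies in the $j$-th component of $\mG$. We have shown that $\sum\pi_j^2\ge9/10$. Since $\sum\pi_j\le1$, some $\pi_j$ is at least $9/10$.

If $\Delta(p)$ is transverse to $X_u$, then $X_v$ and $X_u$ have the same $\Delta(p)$-shadow for $v$ near $u$. So the probability that their shadows agree tends to $1$ as $v\to u$. This gives local constancy.

Finally, let $s_0(Y)=s_1(Y)=\delta$. By Lemma \ref{basic} i), a $\Delta(p)$-shadow has a curve of diameter less than $4\delta$ compressing to each side. The vertices whose open stars meet such a curve are within $6\delta$ of one another in $\Delta(p)$, hence within $7\delta$ in $\Delta$. So the shadow is marked whenever it is a vertex of $\mG$.
\end{proof}

\begin{definition}
A standard path through $S$ is \emph{$\delta$-good} if $s_1>\delta$ on the full surfaces of its first half and $s_0>\delta$ on those of its second half. Both halves include $S$.
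\end{definition}

\begin{lemma}\label{good}
Given $S$, one can compute $\delta>0$ and $A$ such that some standard path through $S$ is $\delta$-good and consists of surfaces of area at most $A$.
\end{lemma}

\begin{proof}
Find discs $D_0,D_1$ by search, and annular neighborhoods $\Lambda_i\subset S$ of $\partial D_i$. Take $A>\area(S)+3\max_i\area(D_i)$. Take $\delta$ so small that $d(D_i,S\setminus\Lambda_i)>3\delta$, and that $3\delta$ is a Lebesgue number, in the metric of $N$, for a cover of $S$ by open discs. Carry out the descent along $D_i$ within distance $\delta$ of $D_i$.

Consider an essential curve of diameter at most $2\delta$ on a full surface of this descent. It meets the $\delta$-neighborhood of $D_i$, since otherwise it would be an essential curve of $S$. So it misses $S\setminus\Lambda_i$, and is isotopic to $\partial D_i$. It cannot compress to side $1-i$, because $N$ contains no nonseparating sphere.
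\end{proof}

\begin{lemma}\label{winding}
Given a family, let $\Omega$ be an open and closed subset of $\{v\in P:s\ge\delta\}$ that contains no point where $s_0=s_1=\delta$. Define $\Theta:P\to\mathbb R/\mathbb Z$ by
\[
\Theta=\frac{s_0-\delta}{(s_0-\delta)+(s_1-\delta)}\ \text{ on }\Omega,\qquad\Theta=0\ \text{ elsewhere}.
\]
Then $\Theta$ is continuous. If the family is a homotopy between two paths, $\Theta$ has the same winding number along both. Along a $\delta$-good standard path through $S$, the winding number is $1$ if the parameter of $S$ lies in $\Omega$, and $0$ otherwise.
\end{lemma}

\begin{proof}
By Lemma \ref{continuity}, $\Omega$ is closed in $P$ and $s=\delta$ on its frontier. There the fraction is $0$ or $1$, so $\Theta$ is continuous. It vanishes at compressed surfaces, which gives the second claim. On the first half of a good path, $\Theta$ has a continuous lift to $[0,1)$ which is $0$ off $\Omega$. On the second half it has a continuous lift to $(0,1]$ which is $1$ off $\Omega$. These lifts agree at $S$ if its parameter is in $\Omega$, and differ by $1$ if it is not.
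\end{proof}

\noindent\emph{Proof of Theorem \ref{genus g} i) and ii).} Let $S$ and $S'$ be given; for i) take $S'=S$. By Lemma \ref{good}, compute $\delta\le r_0/100$ and $A\ge A(g)$ that serve for both, and fix the corresponding standard paths. Choose $\Delta$ transverse to $S$ and $S'$, and $\epsilon$ so small that every $\Delta(p)$ is transverse to them too. Construct $\mG$. Then $\kappa(S)$ and $\kappa(S')$ are the components containing the two $\Delta$-shadows, so we can find them. We claim:
\begin{itemize}
\item $S$ is weakly reducible if and only if $\kappa(S)$ contains a marked vertex;
\item when it contains none, $S'$ is isotopic to $S$ if and only if $\kappa(S')=\kappa(S)$.
\end{itemize}

Both ``if'' statements follow from Lemma \ref{graph}. For the converses, suppose that $\kappa(S)$ has no marked vertex, and that $S$ is weakly reducible or isotopic to $S'$. Lemma \ref{paths} gives a homotopy from the path through $S$ to a second path. In the first case the second path consists of compressed surfaces, and in the second case it is the path through $S'$. By the Area Lemma, with $Q$ the union of these two edges, we may assume that all main components in the homotopy have area at most $2A$.

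By Lemma \ref{majority}, the set
\[
\Omega=\{v: s\ge\delta\text{ and }\kappa(X_v)=\kappa(S)\}
\]
satisfies the hypothesis of Lemma \ref{winding}. The winding number along the path through $S$ is $1$, so it is $1$ along the second path. This is impossible in the first case. In the second case it gives $\kappa(S')=\kappa(S)$.\qed

\vskip8pt
\noindent\emph{Proof of iii).} Construct $\mG$ for $\delta=r_0/100$ and $A=A(g)$. We show that every strongly irreducible $S$ is isotopic to a vertex. The list is then obtained by applying i) and ii) to the vertices.

Take a standard path through $S$ as in Lemma \ref{good}. The Area Lemma, with $Q=\emptyset$, deforms it to a path whose main components have area at most $2A(g)$. The deformation is a homotopy of paths, and all main components in it are isotopic to $S$. By Lemma \ref{basic} iii), none of them has $s_0=s_1\le\delta$. So for each $\delta'\in(0,\delta]$ Lemma \ref{winding} applies, with $\delta'$ in place of $\delta$ and $\Omega=\{s\ge\delta'\}$. As in its proof, $\Theta$ is jointly continuous in $v$ and $\delta'$. For small $\delta'$ the standard path is $\delta'$-good and has winding number $1$. Hence the deformed path has winding number $1$ for $\delta'=\delta$. In particular it contains a surface $X$ with $s(Y)\ge\delta$, and the vertices of $\kappa(X)$ are isotopic to $S$.\qed

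\vskip8pt
\noindent\emph{Proof of Theorem \ref{main}.} A hyperbolic manifold has no splitting of genus less than $2$. Reducible splittings are weakly reducible, and in a closed irreducible non Haken manifold the converse holds by Casson and Gordon \cite{CaGo}. So the irreducible splittings of $N$ are exactly the strongly irreducible ones. By \cite[Theorem 0.1]{CG}, their genus is at most an effectively computable number $G(N)$. Apply Theorem \ref{genus g} iii) for $2\le g\le G(N)$.\qed

\end{document}
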